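\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[hscale=0.72,vscale=0.77,centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}[1]{\langle #1\rangle}
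\newcommand{\NS}[2]{\|#2\|_{\mathcal{S}^{#1}}}
\newcommand{\step}[1]{\par\smallskip\noindent\textit{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lip}{Lip}

\title[A resolvent approach to the master equation]{A resolvent approach to classical solutions of the master equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Master equation; McKean--Vlasov forward-backward system; decoupling field; Wasserstein space}
\subjclass[2020]{Primary 60H30; secondary 35Q89, 49N80}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Chassagneux, Crisan and Delarue: in small time, the decoupling field of a fully coupled, possibly degenerate, forward-backward system of McKean--Vlasov type is a classical solution of the master equation. The hypotheses and the conclusion are theirs. In particular, the Lions derivatives of the coefficients are bounded in mean square only, and no second derivative in the measure is assumed. We take the frozen coefficients as the unknown of the McKean--Vlasov fixed point. The Lions derivative is then the image of an explicit kernel under a Neumann series, and all the second-order regularity comes from a classical forward-backward system. We also recover uniqueness and the continuation to long time horizons.
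\end{abstract}

\maketitle

\section{Introduction}

Mean-field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, model a continuum of players who interact through their distribution. Lions observed that their equilibria are the characteristics of one partial differential equation, the \emph{master equation}. Its unknown $U(t,x,\mu)$ depends on time, on the state $x\in\R^d$ of a player and on the distribution $\mu\in\cP_2(\R^d)$ of the population; see \cite{Car,CD18}. In probabilistic terms, the characteristics solve a forward-backward stochastic system of McKean--Vlasov type, and $U$ is its decoupling field. The difficulty is to prove that $U$ has the derivatives that appear in the equation.

Chassagneux, Crisan and Delarue \cite{CCD} proved this in small time for a general class of systems. Their theorem has two demanding features. The derivatives of the coefficients in the measure are only bounded in $L^2$. Moreover, $U(t,\cdot,\cdot)$ is shown to be an admissible terminal condition, on an interval whose length depends on the Lipschitz constant alone, so that the result can be iterated. Their proof differentiates the McKean--Vlasov flow twice along a Picard scheme. It relies on stability estimates for linear McKean--Vlasov systems in conditional norms, and it reaches $\partial_v\partial_\mu U$ through curves of random variables with constant law.

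Other constructions are known in related settings. Gangbo and \'Swi\k{e}ch \cite{GS} treat deterministic games. Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL} linearize the PDE system of the game, Cardaliaguet, Cirant and Porretta \cite{CCP} use splitting, and Jackson and M\'esz\'aros \cite{JM} pass to the limit in the Nash system; these three works assume non-degenerate noise. Carmona and Delarue \cite[Vol.~II, Ch.~5]{CD18} develop the probabilistic method for games with common noise.

The works closest to ours give pointwise representations of $\partial_\mu U(t,x,\mu)(v)$ by means of a particle started at $v$. This idea appears, for forward equations, in Buckdahn, Li, Peng and Rainer \cite{BLPR}. It was extended to forward-backward systems by Mou and Zhang \cite{MZ}, by Gangbo, M\'esz\'aros, Mou and Zhang \cite{GMMZ} and, in great generality, by Mou, Zhang and Zhou \cite{MZZ}. The last paper represents $\partial_\mu U$ through auxiliary linear McKean--Vlasov systems, and obtains second derivatives by applying the representation again to the enlarged system. It allows a common noise, which we do not. On the other hand, it requires bounded Lions derivatives and, for classical solutions, two derivatives in the measure, so it does not contain the theorem of \cite{CCD}.

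Our purpose is to prove that theorem with a single differentiation of the McKean--Vlasov fixed point. Let $h=(b,\sigma,f,g)$ be the coefficients and $(\nu_r)_r$ the flow of laws of the solution. We take as unknown the \emph{frozen coefficient} $a(r,w)=h(w,\nu_r)$. It is a deterministic function, and it is the fixed point of a contraction for the supremum norm. Differentiating it once gives
\begin{equation}\label{eq:formula}
\partial_\mu U(t,x,\mu)(v)=\pi R^x\,(I-M)^{-1}K^0(v).
\end{equation}
Here $K^0(v)$ is the direct change of $a$ caused by moving the particles that start at $v$. The operator $M$, of norm at most $1/3$, is the feedback of the population. The functional $\pi R^x$ is the response of a classical forward-backward system, started at $x$, to a change of its coefficients.

Formula \eqref{eq:formula} is a factorized form of the representations just mentioned. Its advantage is that \emph{$x$ occurs in the first factor only, and $v$ in the last factor only}. Hence $\partial_v\partial_\mu U$ is obtained by differentiating an explicit expectation, while $\partial_x\partial_\mu U$ and $\partial^2_{xx}U$ both follow from one estimate on the second differences of $R^x$. We solve no linear McKean--Vlasov stochastic system and no equation for a second derivative. Two further observations shorten the argument. The continuity of the derivatives in $x$ follows by interpolation, and the uniform integrability that is assumed and propagated in \cite{CCD} turns out to be automatic (Lemma \ref{le:kernel}). The proof uses only standard analysis and stochastic calculus.

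Section \ref{se:setup} contains the statements. Section \ref{se:kernel} puts the assumptions in pointwise form and proves a chain rule. The main theorem is proved in Section \ref{se:small}. Section \ref{se:long} adds uniqueness and continuation.

\section{General set-up and statement of the results}\label{se:setup}

Let $\Omega$ be the product of an atomless probability space $\Omega_0$ and of the Wiener space $\Omega_1$ of a $d$-dimensional Brownian motion $W$. Let $(\cF_t)$ be the augmented filtration generated by $\Omega_0$ and $W$. We write $[\chi]$ for the law of $\chi$. The space $\cP_2(\R^l)$ of laws with a finite second moment carries the Wasserstein distance $W_2$. If the \emph{lift} $\chi\mapsto V([\chi])$ of a function $V$ on $\cP_2(\R^l)$ is Fr\'echet differentiable on $L^2$, its gradient has the form $\partial_\mu V([\chi])(\chi)$. This defines the Lions derivative $\partial_\mu V$, see \cite{Car}.

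\subsection{Definition of $U$}
We write $w=(x,y,z)\in\R^d\times\R^m\times\R^{m\times d}$ and $\bar w=(x,y)$, and likewise $\theta=(X,Y,Z)$ and $\bar\theta=(X,Y)$. Given a flow $(\nu_r)$ in $\cP_2(\R^{d+m})$, with first marginals $(\mu_r)$, consider on $[t,T]$ the system
\begin{equation}\label{eq:fbsde}
\left\{
\begin{aligned}
X_s&=X_t+\int_t^s b(\theta_r,\nu_r)\ud r+\int_t^s\sigma(\bar\theta_r,\nu_r)\ud W_r,\\
Y_s&=g(X_T,\mu_T)+\int_s^T f(\theta_r,\nu_r)\ud r-\int_s^T Z_r\ud W_r.
\end{aligned}\right.
\end{equation}
Solutions are adapted, with $\sup_r|\bar\theta_r|^2+\int_t^T|Z_r|^2\ud r$ integrable. The \emph{McKean--Vlasov system} is \eqref{eq:fbsde} with $X_t=\xi\in L^2(\cF_t)$ and $\nu_r=[\bar\theta_r]$. Its solution is denoted by $\theta^{t,\xi}$, and its flow $(\nu_r)$ depends on $\xi$ only through $\mu=[\xi]$. Keeping this flow and taking $X_t=x$ defines $\theta^{t,x,\mu}$. The \emph{decoupling field} is
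\[
U(t,x,\mu)=Y^{t,x,\mu}_t .
\]
We check in Subsection \ref{ss:lip} that these definitions make sense for small $T$.

\subsection{The master PDE}
Given $V:[0,T]\times\R^d\times\cP_2(\R^d)\to\R^m$ and $(t,\mu)$, let $\nu$ be the image of $\mu$ under $v\mapsto(v,V(t,v,\mu))$, and put
\[
\sigma^V(v)=\sigma\bigl(v,V(t,v,\mu),\nu\bigr),\quad
(b^V,f^V)(v)=(b,f)\bigl(v,V(t,v,\mu),\partial_xV(t,v,\mu)\sigma^V(v),\nu\bigr).
\]
The master equation is
\begin{equation}\label{eq:master}
\partial_tV+\cG V=0,\qquad V(T,\cdot,\cdot)=g,
\end{equation}
where, with all derivatives taken at $(t,x,\mu)$ and $\dagger$ denoting transposition,
\begin{align*}
\cG V={}&f^V(x)+\partial_xV\,b^V(x)+\tfrac12\Tr\bigl[\partial^2_{xx}V\,(\sigma^V\sigma^{V\dagger})(x)\bigr]\\
&+\int_{\R^d}\Bigl(\partial_\mu V(v)\,b^V(v)+\tfrac12\Tr\bigl[\partial_v\partial_\mu V(v)\,(\sigma^V\sigma^{V\dagger})(v)\bigr]\Bigr)\ud\mu(v).
\end{align*}

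\subsection{Assumptions}
The next definition collects the conditions imposed on each coefficient in assumptions (H0)(i), (H1) and (H2) of \cite{CCD}. For a function $k(w,\nu)(v)$ and a random variable $\chi$, we abbreviate
\[
k\ev{w,\chi}=k(w,[\chi])(\chi).
\]

\begin{Definition}\label{de:regular}
Let $\beta\ge0$. A function $h$ on $\R^N\times\cP_2(\R^l)$ is \emph{$\beta$-regular}, with constant $C$, if the following holds.

(R1) The function $h$ is $C$-Lipschitz and twice differentiable in $w$, and its lift is Fr\'echet differentiable. For each $\nu$, the functions $\partial_\mu h(w,\nu)$ have versions in $\mathcal C^1(\R^l)$ such that $(w,v)\mapsto\partial_\mu h(w,\nu)(v)$ is differentiable, and $(w,v)\mapsto\partial_v\partial_\mu h(w,\nu)(v)$ is continuous, at every point of $\R^N\times\supp\nu$. The restriction of $\partial_w\partial_\mu h$ to this set is continuous.

(R2) Each $k$ among $\partial_wh$, $\partial^2_{ww}h$, $\partial_\mu h$, $\partial_w\partial_\mu h$, $\partial_v\partial_\mu h$ satisfies
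\[
\|k\ev{w,\chi}\|_2\le C,\qquad
\|k\ev{w,\chi}-k\ev{w',\chi'}\|_2\le C\bigl(|w-w'|+\Phi(\chi,\chi')\bigr),
\]
where $\Phi:L^2\times L^2\to\R_+$ is continuous at the points of the diagonal and
\begin{equation}\label{eq:Phi}
\Phi(\chi,\chi')^2\le\E\bigl[(1+|\chi|^{2\beta}+|\chi'|^{2\beta}+\|\chi\|_2^{2\beta})\,|\chi-\chi'|^2\bigr]\quad\text{if }[\chi]=[\chi'].
\end{equation}

(R3) For each $\chi$, the family $(\partial_\mu h\ev{w,\chi})_{w}$ is uniformly square integrable.
\end{Definition}

\begin{Assumption}[H0]
The coefficients $b,\sigma,f,g$ are $L$-Lipschitz in all their arguments, for some $L\ge1$, and $\sigma$ is bounded.
\end{Assumption}

\begin{Assumption}[H2]
In addition to (H0), the coefficients are $\alpha$-regular with constant $\tilde L$, for some $\alpha\ge0$, and $|\sigma|\le\tilde L$.
\end{Assumption}

\begin{Definition}
The class $\cD_\beta$ consists of the functions $V:[0,T]\times\R^d\times\cP_2(\R^d)\to\R^m$ such that:

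(i) $V(t,\cdot,\cdot)$ is $\beta$-regular, with a constant independent of $t$;

(ii) $\partial_tV$ exists and is continuous in $(t,x,\mu)$, and $(t,x,\xi)\mapsto k\ev{t,x,\xi}\in L^2$ is continuous for each of the five derivatives $k$ of $V$ listed in (R2).
\end{Definition}

\subsection{Main results}
The main theorem is \cite[Theorem 2.7]{CCD}; numbers refer to the arXiv version.

\begin{Theorem}\label{th:main}
Assume {\rm(H2)}. There is $c=c(L)>0$, independent of $\tilde L$ and $\alpha$, such that for $T\le c$ the decoupling field $U$ belongs to $\cD_{\alpha+1}$ and solves \eqref{eq:master}. The functional $\Phi$ attached to $U(t,\cdot,\cdot)$ can be chosen independent of $t$.
\end{Theorem}

We also prove its two complements, \cite[Theorem 2.8 and Proposition 5.2]{CCD}.

\begin{Theorem}\label{th:unique}
Assume {\rm(H0)}. For any $T>0$, two solutions of \eqref{eq:master} in $\bigcup_\beta\cD_\beta$ coincide.
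\end{Theorem}

\begin{Theorem}\label{th:long}
Assume {\rm(H2)} and let $T>0$. Suppose that the McKean--Vlasov system is uniquely solvable for all $t\in[0,T]$ and $\xi\in L^2(\cF_t)$, and that, for some constant $\ell$,
\begin{equation}\label{eq:apriori}
\|Y^{t,\xi}_t-Y^{t,\xi'}_t\|_2\le\ell\,\|\xi-\xi'\|_2\qquad\text{for all }t,\xi,\xi'.
\end{equation}
Then \eqref{eq:master} has a solution $U\in\bigcup_\beta\cD_\beta$, and $Y^{t,\xi}_s=U(s,X^{t,\xi}_s,[X^{t,\xi}_s])$.
\end{Theorem}

The applications in \cite[Sections 5.2 and 5.3]{CCD} derive \eqref{eq:apriori} from convexity or monotonicity in specific control problems. We do not revisit them.

\subsection{Notations and two elementary facts}
We write $\|\cdot\|_p$ for the $L^p$ norm, $\E_s$ for the conditional expectation given $\cF_s$, and
\[
\|\nu\|_2=\Bigl(\int|v|^2\ud\nu(v)\Bigr)^{1/2},\qquad \rho_\nu(v,v')=1+|v|+|v'|+\|\nu\|_2 .
\]
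Constants $C$ depend only on the data. Any sequence of random vectors has a copy on any atomless space, and Definition \ref{de:regular} concerns joint laws only. We may therefore check it on $\Omega_0$, and use independent variables when needed.

Let $F$ map a Euclidean space to a Banach space. If $\partial F$ is $C$-Lipschitz, Taylor's formula gives Landau's inequality $\|\partial F(x)\|\le2\eps^{-1}\sup_{|y-x|\le\eps}\|F(y)\|+C\eps$ for all $\eps>0$. It has two consequences.

\step{Interpolation.} For functions whose derivatives are uniformly Lipschitz, (locally) uniform convergence of the functions implies (locally) uniform convergence of the derivatives.

\step{Second differences.} If $F$ is continuous and $\|F(x+e)+F(x-e)-2F(x)\|\le C|e|^2$ for all $x,e$, then $F$ has a $2C$-Lipschitz derivative. Indeed, its mollifications have second derivatives bounded by $2C$, so their first derivatives converge by interpolation.

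\section{Kernels and chain rule -- a criterion for regularity}\label{se:kernel}

\subsection{From mean square to pointwise statements}
The first lemma is a variant of \cite[Lemma 3.3]{CD15}, which also rests on an exchange of mass.

\begin{Lemma}\label{le:swap}
Let $\kappa$ be continuous on $\supp\nu$, and let $c(v,v')\ge0$ be continuous, symmetric and zero on the diagonal. If $\E|\kappa(\chi)-\kappa(\chi')|^2\le\E\,c(\chi,\chi')$ whenever $[\chi]=[\chi']=\nu$, then $|\kappa(v)-\kappa(v')|^2\le c(v,v')$ for all $v,v'\in\supp\nu$.
\end{Lemma}

\begin{proof}
Let $\chi,\chi''$ be independent with law $\nu$, and let $S$ be a bounded symmetric Borel set of pairs. Put $\chi'=\chi''$ if $(\chi,\chi'')\in S$, and $\chi'=\chi$ otherwise. By symmetry $[\chi']=\nu$, so the desired inequality holds after integration over $S$ against $\nu\otimes\nu$. Both sides are symmetric and $S$ is arbitrary. Hence it holds almost everywhere, and on the support by continuity.
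\end{proof}

\begin{Lemma}\label{le:point}
Let $\chi_n\to\chi$ in $L^2$, and let $\kappa$ be continuous on $\supp[\chi]$. Let $\kappa_n$ be defined on sets $S_n\supset\supp[\chi_n]$, and Lipschitz on bounded sets uniformly in $n$. If $\kappa_n(\chi_n)\to\kappa(\chi)$ in $L^2$, then $\kappa_n(v_n)\to\kappa(v)$ whenever $S_n\ni v_n\to v\in\supp[\chi]$.
\end{Lemma}

\begin{proof}
The event $\{|\chi-v|<\eps\}$ has positive probability. For large $n$, so has its intersection with $\{|\chi_n-\chi|+|\kappa_n(\chi_n)-\kappa(\chi)|<\eps\}$. At a typical point of this intersection, compare in turn $\kappa_n(v_n)$, $\kappa_n(\chi_n)$, $\kappa(\chi)$ and $\kappa(v)$. Then let $n\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Kernels}

\begin{Definition}
A \emph{$\beta$-kernel} is a family of functions $k(w,\nu)$, defined on $\supp\nu$, such that:

(K1) $w\mapsto k(w,\nu)\in L^2(\nu)$ is bounded by $C$ and $C$-Lipschitz;

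(K2) $|k(w,\nu)(v)-k(w,\nu)(v')|\le C\rho_\nu(v,v')^\beta|v-v'|$;

(K3) $\sup_w\|k\ev{w,\chi_n}-k\ev{w,\chi}\|_2\to0$ whenever $\chi_n\to\chi$ in $L^2$.
\end{Definition}

\begin{Lemma}\label{le:kernel}
A $\beta$-kernel $k$ is continuous on $\{(w,\nu,v):v\in\supp\nu\}$, and
\begin{equation}\label{eq:growth}
|k(w,\nu)(v)|\le C\rho_\nu(v,0)^{\beta+1}.
\end{equation}
If $\mathcal K\subset L^2$ is compact, then $\{k\ev{w,\chi}:w\in\R^N,\ \chi\in\mathcal K\}$ is relatively compact in $L^2$, hence uniformly square integrable.
\end{Lemma}

\begin{proof}
Continuity follows from Lemma \ref{le:point}. By Markov's inequality, some $v_0\in\supp\nu$ satisfies both $|v_0|\le2\|\nu\|_2$ and $|k(w,\nu)(v_0)|\le2C$. With (K2), this gives \eqref{eq:growth}.

By (K3), we can cover $\mathcal K$ by finitely many open sets on each of which $k\ev{w,\cdot}$ oscillates by at most $\eps$, for all $w$. Each of them contains a variable $\chi'$ that takes finitely many values. The family $(k\ev{w,\chi'})_w$ is bounded in the finite-dimensional space of functions of $\chi'$. So the set in the statement is totally bounded.
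\end{proof}

The following criterion deals once and for all with the choice of versions off the support. As in \cite{BLPR,CCD}, we approximate by laws with full support.

\begin{Proposition}\label{pr:crit}
A function $h$ is $\beta$-regular if and only if:
\begin{itemize}
\item[(a)] $h$ is Lipschitz, and $\partial_wh$, $\partial^2_{ww}h$ exist and are Lipschitz in $w$, uniformly in $\nu$;
\item[(b)] there are $\beta$-kernels $k,k^w,k^v$ such that $k\ev{w,\chi}$ is the gradient of the lift of $h$, $k^w(\cdot,\nu)$ is the derivative of $w\mapsto k(w,\nu)\in L^2(\nu)$, and $k^v(w,\nu)=\partial_vk(w,\nu)$ whenever $\nu$ has full support.
\end{itemize}
The constants in either formulation depend only on those in the other, and the three kernels are the restrictions of $\partial_\mu h$, $\partial_w\partial_\mu h$, $\partial_v\partial_\mu h$ to the supports. Moreover, without changing these restrictions, one can choose versions such that $\partial_\mu h$ and $\partial_v\partial_\mu h$ satisfy {\rm(K2)} and \eqref{eq:growth} on the whole of $\R^l$.
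\end{Proposition}

\begin{proof}
Let $h$ be $\beta$-regular. Since $\Phi$ vanishes on the diagonal, (R2) gives (a), (K1) and (K3). Lemma \ref{le:swap} gives (K2). Differentiability in $L^2(\nu)$ follows from (K1) and from the identity
\begin{equation}\label{eq:ftc}
k(w+e,\nu)(v)-k(w,\nu)(v)=\int_0^1k^w(w+\lambda e,\nu)(v)\,e\ud\lambda,\qquad v\in\supp\nu .
\end{equation}

Conversely, assume (a) and (b). Fix $(w,\nu)$, and let $\chi_n=\chi+\Gamma/n$, where $[\chi]=\nu$ and $\Gamma$ is an independent standard Gaussian vector. By (K2), \eqref{eq:growth} and the Arzel\`a--Ascoli theorem, a subsequence of $k(w,[\chi_n])$ converges in $\mathcal C^1_{\rm loc}(\R^l)$ to some $\kappa_w$. Both $\kappa_w$ and $\partial\kappa_w$ satisfy (K2) and \eqref{eq:growth} on $\R^l$. By Lemma \ref{le:point}, they agree with $k(w,\nu)$ and $k^v(w,\nu)$ on $\supp\nu$. We take $\kappa_w$ as the version of $\partial_\mu h(w,\nu)$.

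By Lemma \ref{le:point} again, $(w,v)\mapsto\partial\kappa_w(v)$ is continuous at the points of $\R^N\times\supp\nu$. Identity \eqref{eq:ftc} holds $\nu$-almost everywhere, hence on $\supp\nu$ because kernels are continuous. These two facts give (R1). Lemma \ref{le:kernel} gives (R3). Finally, $\partial_wh$ and $\partial^2_{ww}h$ are continuous in $\nu$ uniformly in $w$, by interpolation. So (R2) holds with
\begin{equation}\label{eq:defPhi}
\Phi(\chi,\chi')=C^{-1}\max_{k'}\,\sup_w\|k'\ev{w,\chi}-k'\ev{w,\chi'}\|_2,
\end{equation}
where $k'$ runs over the five derivatives. For $C$ large, \eqref{eq:Phi} follows from (K2).
\end{proof}

\subsection{The chain rule}
We only need the chain rule of \cite{BLPR,CCD} for processes with moments of all orders. A Taylor expansion in $v$ is then enough.

\begin{Proposition}\label{pr:chain}
Let $V:\cP_2(\R^d)\to\R$ be $\beta$-regular. Let $\mathrm dX_r=b_r\ud r+\sigma_r\ud W_r$ on $[t,T]$, where $X_t$ and $\sup_r(|b_r|+|\sigma_r|)$ have moments of all orders. Then
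\[
V([X_s])-V([X_t])=\int_t^s\E\Bigl[\partial_\mu V\ev{X_r}\,b_r+\tfrac12\Tr\bigl(\partial_v\partial_\mu V\ev{X_r}\,\sigma_r\sigma_r^\dagger\bigr)\Bigr]\ud r.
\]
\end{Proposition}

\begin{proof}
Let $\Delta=X_{r+\eps}-X_r$. For $\lambda\in[0,1]$, let $\kappa=\kappa_{\eps,\lambda}$ be the version of $\partial_\mu V([X_r+\lambda\Delta])$ given by Proposition \ref{pr:crit}. Then $V([X_{r+\eps}])-V([X_r])$ is the integral in $\lambda$ of
\[
\E\bigl[\kappa(X_r+\lambda\Delta)\Delta\bigr]
=\E\int_r^{r+\eps}\Bigl(\kappa(X_r)\,b_s+\lambda\Tr\bigl(\partial\kappa(X_r)\sigma_s\sigma_s^\dagger\bigr)\Bigr)\ud s+O(\eps^{3/2}).
\]
Here we expanded $\kappa$ at $X_r$, conditioned on $\cF_r$, and used $\|\Delta\|_p=O(\eps^{1/2})$ for all $p$. In particular, $r\mapsto V([X_r])$ is Lipschitz. As $\eps\to0$, the variables $\kappa(X_r)$ and $\partial\kappa(X_r)$ tend to $\partial_\mu V\ev{X_r}$ and $\partial_v\partial_\mu V\ev{X_r}$, almost surely by Lemma \ref{le:point} and in $L^2$ by \eqref{eq:growth}. This identifies the derivative at every Lebesgue point of $r\mapsto(b_r,\sigma_r\sigma_r^\dagger)\in L^2$.
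\end{proof}

\section{Regularity in small time -- proof of Theorem \ref{th:main}}\label{se:small}

We regard $h=(b,\sigma,f,g)$ as one function of $(w,\nu)\in\R^N\times\cP_2(\R^{d+m})$, where $N=d+m+md$. Its last component depends only on $x$ and on the first marginal of $\nu$.

\subsection{The Lipschitz theory}\label{ss:lip}
This subsection uses (H0) only. It is the classical contraction argument (see \cite{Del}), written in the norms needed later.

\subsubsection{Norms}
Let $\gamma\in(0,1]$ and $p\in\{2,4,8\}$. Let $\cS^p$ be the space of progressively measurable triples $\theta$ on $\Omega_1\times[0,T]$, with $\bar\theta$ continuous, normed by
\[
\NS{p}{\theta}=\Bigl\|\sup_r|X_r|+\gamma\sup_r|Y_r|+\gamma\Bigl(\int_0^T|Z_r|^2\ud r\Bigr)^{1/2}\Bigr\|_p .
\]
We identify $x\in\R^d$ with the constant triple $(x,0,0)$, and we put $\pi\theta=Y_0\in\R^m$. For a process $H=(B,\Sigma,F,G)$, let $\cI_tH$ be the triple defined, through martingale representation, by
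\[
X_s=\int_t^{s\vee t}B_r\ud r+\int_t^{s\vee t}\Sigma_r\ud W_r,\qquad
Y_s=G_T+\int_{s\vee t}^TF_r\ud r-\int_s^TZ_r\ud W_r.
\]
By the inequalities of Doob and Burkholder--Davis--Gundy, for an absolute constant $C_0\ge1$,
\begin{equation}\label{eq:basic}
\NS{p}{\cI_tH}\le C_0\Bigl\|\gamma|G_T|+\int_t^T(|B_r|+|F_r|)\ud r+\Bigl(\int_t^T|\Sigma_r|^2\ud r\Bigr)^{1/2}\Bigr\|_p .
\end{equation}
The same bound holds for $(\cI_{t'}-\cI_t)H$, without $G$ and with integrals between $t$ and $t'$. From now on,
\[
\gamma=(16C_0L)^{-1},\qquad T\le c(L):=\gamma^4 .
\]

Let $\bB$ be the Banach space of bounded continuous functions $\varphi=(\varphi^b,\varphi^\sigma,\varphi^f,\varphi^g)$ of $(r,w)\in[0,T]\times\R^N$, with the same dimensions as $h$, such that $\varphi^\sigma$ and $\varphi^g$ do not depend on $z$. Its norm is
\[
|\varphi|_0=\sup_{r,w}\,\max\bigl(\gamma|\varphi^b|,\gamma|\varphi^\sigma|,\gamma|\varphi^f|,|\varphi^g|\bigr).
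\]
We also use $|\varphi|_1=|\varphi|_0+\Lip_w\varphi$ and $|\varphi|_2=|\varphi|_1+\Lip_w\partial_w\varphi$, which may be infinite. We write $\varphi(\theta)$ for the process $\varphi(r,\theta_r)$.

Populations are elements of $\bL=L^2(\Omega_0;\cS^2)$, seen as processes on $\Omega$. Each $\eta\in\bL$ defines a \emph{frozen coefficient}
\[
\mathsf a(\eta)(r,w)=h(w,[\bar\eta_r]).
\]
Let $\bA$ be the set of these functions, and $a^0=\mathsf a(0)$. For $a\in\bA$ and $\varphi\in\bB$,
\begin{equation}\label{eq:three}
\begin{gathered}
\NS{p}{\cI_t[a(\theta')-a(\theta)]}\le\tfrac14\NS{p}{\theta'-\theta},\qquad
\NS{p}{\cI_t[\varphi(\theta)]}\le\tfrac1{4L}|\varphi|_0,\\
|\mathsf a(\eta')-\mathsf a(\eta)|_0\le L\|\eta'-\eta\|_{\bL}.
\end{gathered}
\end{equation}
Indeed, since $\sqrt T\le\gamma^2$, each of the four terms in \eqref{eq:basic} contributes at most $C_0L\gamma\NS{p}{\theta'-\theta}$ to the first bound, and at most $C_0\gamma|\varphi|_0$ to the second. The third bound holds because $g$ does not involve the law of $Y$.

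\subsubsection{The two fixed points}
By \eqref{eq:three}, for $q=(t,x,a)\in[0,T]\times\R^d\times\bA$, the \emph{frozen system}
\[
\theta=x+\cI_t[a(\theta)]
\]
has a unique solution $\theta_q$ in each $\cS^p$, and $\NS{8}{\theta_q}\le C+\frac43|x|+\frac1{3L}|a-a^0|_0$. Subtracting two such equations gives
\begin{equation}\label{eq:lip}
\NS{8}{\theta_{q'}-\theta_q}\le\tfrac43|x'-x|+\tfrac1{3L}|a'-a|_0+C\bigl(1+|x|+|a-a^0|_0\bigr)|t'-t|^{1/2}.
\end{equation}
Let $\xi\in L^2(\Omega_0)$ have law $\mu$. By \eqref{eq:three} and \eqref{eq:lip}, $\eta\mapsto\theta_{t,\xi,\mathsf a(\eta)}$ is a $\frac13$-contraction of $\bL$. So there is a unique pair $(\eta,a)$ with
\begin{equation}\label{eq:fixed}
\eta=\theta_{t,\xi,a},\qquad a=\mathsf a(\eta).
\end{equation}
The resulting equation for $a$ involves $\xi$ only through $\mu$, and we write $a=a_{t,\mu}$. The same estimates give $\|\eta\|_{\bL}\le C(1+\|\mu\|_2)$ and, for the pair $(\eta',a')$ attached to $(t',\xi')$,
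\begin{equation}\label{eq:lipmkv}
L^{-1}|a'-a|_0\le\|\eta'-\eta\|_{\bL}\le2\|\xi'-\xi\|_2+C(1+\|\xi\|_2)|t'-t|^{1/2}.
\end{equation}

Put $u_a(t,x)=\pi\theta_{t,x,a}$. The Picard iterates for $\theta_q$ involve only the increments of $W$ after $t$. So $\theta_q$ is independent of $\cF_t$, and equals $(x,u_a(t,x),0)$ before $t$. Estimate \eqref{eq:basic} also holds on $\Omega\times[t,T]$. Hence the frozen system has a unique solution from any $X_t\in L^2(\cF_t)$. It is obtained by substituting $X_t$ for $x$: this is clear if $X_t$ takes finitely many values, and follows in general by density. The McKean--Vlasov system is therefore equivalent to \eqref{eq:fixed}, and $U(t,x,\mu)=u_{a_{t,\mu}}(t,x)$. Restarting at a time $s\ge t$, uniqueness gives
\begin{equation}\label{eq:flow}
Y_s=u_a(s,X_s)\ \text{ along }\theta_q,\qquad u_{a_{t,\mu}}(s,\cdot)=U\bigl(s,\cdot,[X^{t,\xi}_s]\bigr).
\end{equation}

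\subsubsection{The process $Z$}
We recover $Z$ from $Y$ as in time-discretization schemes \cite{BT}. The moment bound below needs no further restriction on $T$, which is why $c$ does not depend on $\alpha$.

\begin{Lemma}\label{le:Z}
Along $\theta_q$ we have $|Z|\le C$ and, for every $p<\infty$,
\begin{equation}\label{eq:moments}
\bigl\|\sup\nolimits_r|\theta_r|\bigr\|_p\le C_p\bigl(1+|x|+|a-a^0|_0\bigr).
\end{equation}
If $\partial_xu_a$ exists, is continuous, and is Lipschitz in $x$ uniformly in time, then
\begin{equation}\label{eq:Z}
Z_s=\partial_xu_a(s,X_s)\,a^\sigma(s,\bar\theta_s),\qquad s\in[t,T],
\end{equation}
for a suitable version of $Z$.
\end{Lemma}

\begin{proof}
Let $\Delta$ denote increments over $[s,s+\eps]$. For any $\phi\in L^2(\Omega\times[0,T])$, the Cauchy--Schwarz inequality gives $\E[|\Delta W|\int_s^{s+\eps}|\phi_r|\ud r]=o(\eps)$. So, by Lebesgue's differentiation theorem, for almost every $s\ge t$,
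\[
\eps^{-1}\E_s[\Delta Y\Delta W^\dagger]\to Z_s,\qquad
\eps^{-1}\E_s[\Delta X\Delta W^\dagger]\to a^\sigma(s,\bar\theta_s)\qquad\text{in }L^1 .
\]
We may replace $\Delta Y$ by $u_a(s+\eps,X_{s+\eps})-u_a(s+\eps,X_s)$, which differs from it by an $\cF_s$-measurable variable. This quantity is bounded by $C|\Delta X|$. Since $\sigma$ is bounded, we get $|Z_s|\le C$. As $|Y_s|\le C(1+|X_s|+|a-a^0|_0)$ by \eqref{eq:flow}, Gronwall's lemma for the forward equation gives \eqref{eq:moments}. Under the last hypothesis, the same quantity equals $\partial_xu_a(s+\eps,X_s)\Delta X+O(|\Delta X|^2)$, and $\|\Delta X\|_4=O(\eps^{1/2})$. This gives \eqref{eq:Z}.
\end{proof}

\subsection{Response of the frozen system}
From now on (H2) is in force. Landau's inequality gives
\begin{equation}\label{eq:landau}
\sup|\partial_wa'-\partial_wa|\le C|a'-a|_0^{1/2},\qquad a,a'\in\bA .
\end{equation}
Let $A=\partial_wa(\theta_q)$. As in \eqref{eq:three}, the operator $\vartheta\mapsto\cI_t[A\vartheta]$ has norm at most $\frac14$ on $\cS^p$. Hence, for $S\in\cS^p$,
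\begin{equation}\label{eq:linear}
\vartheta=\cI_t[A\vartheta]+S\quad\text{has a unique solution, and}\quad\NS{p}{\vartheta}\le\tfrac43\NS{p}{S}.
\end{equation}
For $\varphi\in\bB$, let $R_q\varphi$ be the solution with $S=\cI_t[\varphi(\theta_q)]$. For $e\in\R^d$, let $J_qe$ be the solution with $S=e$; this is the usual tangent process \cite{PP}. Then
\begin{equation}\label{eq:RJ}
\NS{8}{R_q\varphi}\le\tfrac1{3L}|\varphi|_0,\qquad J_qe=e+R_q(\partial_xa\,e),\qquad|\partial_xa\,e|_2\le C|e| .
\end{equation}
Thus the regularity of $J$ is a special case of that of $R$.

We write $H=O(|\vartheta||\vartheta'|)$ if $B,F$ are bounded by $C|\vartheta||\vartheta'|$ and $\Sigma,G$ by $C|\bar\vartheta||\bar\vartheta'|$, and similarly for other numbers of factors. Taylor's formula gives bounds of this form, because the $\sigma$- and $g$-components do not depend on $z$. By \eqref{eq:basic} and the Cauchy--Schwarz inequality, for $p=2,4$,
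\begin{equation}\label{eq:product}
H=O\bigl(|\vartheta|+|\vartheta'||\vartheta''|\bigr)\ \Longrightarrow\
\NS{p}{\cI_tH}\le C\bigl(\NS{p}{\vartheta}+\NS{2p}{\vartheta'}\NS{2p}{\vartheta''}\bigr).
\end{equation}

\begin{Proposition}\label{pr:frozen}
Let $q=(t,x,a)$ and $q'=(t',x',a')$.
\begin{itemize}
\item[(i)] If $t'=t$ and $\eps=|x'-x|+|a'-a|_0\le1$, then
\[
\NS{4}{\theta_{q'}-\theta_q-J_q(x'-x)-R_q(a'-a)}\le C\eps^{3/2}.
\]
\item[(ii)] With $\delta(q,q')=\NS{8}{\theta_{q'}-\theta_q}+|a'-a|_0^{1/2}+|t'-t|^{1/2}$,
\[
\NS{4}{R_{q'}\varphi-R_q\varphi}\le C|\varphi|_1\,\delta(q,q'),\qquad\NS{4}{J_{q'}-J_q}\le C\delta(q,q').
\]
Moreover, $x\mapsto R_q\varphi\in\cS^2$ is continuous for every $\varphi\in\bB$.
\item[(iii)] If $|\varphi|_2\le1$, the maps $x\mapsto R_q\varphi$ and $x\mapsto J_q$ have $C$-Lipschitz derivatives in $\cS^2$.
\end{itemize}
\end{Proposition}

\begin{proof}
Each part is an application of \eqref{eq:linear} and \eqref{eq:product}. Write $\theta=\theta_q$ and $\theta'=\theta_{q'}$.

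\step{First step.} The process in (i) solves \eqref{eq:linear} with $S=\cI_tH$, where, by \eqref{eq:landau},
\[
H=a'(\theta')-a'(\theta)-A(\theta'-\theta)=O\bigl(|\theta'-\theta|^2+\eps^{1/2}|\theta'-\theta|\bigr).
\]
Since $\NS{8}{\theta'-\theta}\le C\eps$, this proves (i).

\step{Second step.} Let $\vartheta=R_q\varphi$ and $\vartheta'=R_{q'}\varphi$. Then $\vartheta'-\vartheta$ solves \eqref{eq:linear} with
\[
S=\cI_t\bigl[(A'-A)\vartheta'+\varphi(\theta')-\varphi(\theta)\bigr]+(\cI_{t'}-\cI_t)\bigl[A'\vartheta'+\varphi(\theta')\bigr].
\]
Here $A'-A=O(|\theta'-\theta|+|a'-a|_0^{1/2})$ and $\NS{8}{\vartheta'}\le C|\varphi|_0$, which gives the bound for $R$. The bound for $J$ follows from \eqref{eq:landau} and \eqref{eq:RJ}. If $\varphi$ is merely in $\bB$, then $\cI_t[\varphi(\theta')-\varphi(\theta)]$ still tends to $0$ as $\theta'\to\theta$, by bounded convergence.

\step{Third step.} By (i) and (ii), $\partial_xu_a=\pi J$ is bounded, continuous and Lipschitz in $x$. So \eqref{eq:Z} holds. Since $\sigma$ is bounded, $\theta_s$ is then a $C$-Lipschitz function of $X_s$, and this function does not depend on $x$.

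For a function $\phi$ of $x$, put $\Delta^\pm\phi=\phi(x\pm e)-\phi(x)$ and $\Delta^2\phi=\Delta^+\phi+\Delta^-\phi$. The preceding observation, together with (i) and (ii), gives
\begin{equation}\label{eq:diffs}
\bigl\|\sup\nolimits_r|\Delta^\pm\theta_r|\bigr\|_8+\NS{4}{\Delta^\pm\vartheta}\le C|e|,\qquad\NS{4}{\Delta^2\theta}\le C|e|^2 .
\end{equation}
Now $\Delta^2\vartheta$ solves \eqref{eq:linear} with $S=\cI_tH$, where
\begin{align*}
H&=(\Delta^2A)\vartheta+\Delta^2[\varphi(\theta)]+\sum\nolimits_\pm\Delta^\pm A\,\Delta^\pm\vartheta\\
&=O\Bigl(\bigl(|\Delta^2\theta|+\sum\nolimits_\pm|\Delta^\pm\theta|^2\bigr)(1+|\vartheta|)+\sum\nolimits_\pm|\Delta^\pm\theta||\Delta^\pm\vartheta|\Bigr),
\end{align*}
because $\partial_wa$ and $\varphi$ have bounded Lipschitz derivatives. We bound $|\Delta^\pm\theta|^2$ by its supremum in time, whose $L^4$ norm is at most $C|e|^2$. Then \eqref{eq:product} and \eqref{eq:diffs} give $\NS{2}{\Delta^2\vartheta}\le C|e|^2$. This bound on second differences proves (iii) for $R$, and for $J$ by \eqref{eq:RJ}.
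\end{proof}

\subsection{The resolvent and the kernel}
Given $t$ and $\xi\in L^2(\Omega_0)$ with law $\mu$, let $(\eta,a)$ solve \eqref{eq:fixed}, and put $\nu_r=[\bar\eta_r]$. We write $\theta^x,R^x,J^x$ for the objects attached to $q=(t,x,a)$, so that $\eta=\theta^\xi$.

Primes now refer to a second pair $(t',\xi')$. We write $o(1)$ for a quantity that tends to $0$ \emph{when $(t,\xi)$ and $(t',\xi')$ tend to a common limit, uniformly in all other variables}. By \eqref{eq:lip} and \eqref{eq:lipmkv},
\begin{equation}\label{eq:delta}
\delta\bigl((t,x,a),(t',x',a')\bigr)\le C|x'-x|+C|x|\,|t'-t|^{1/2}+o(1).
\end{equation}

\subsubsection{The variable $x$}
For $\zeta\in\bL$, put
\[
(D\zeta)(r,w)=\E\bigl[\partial_\mu h\ev{w,\bar\eta_r}\,\bar\zeta_r\bigr].
\]
For each $(r,w)$, this is the derivative of $\mathsf a$ at $\eta$ in the direction $\zeta$. By \eqref{eq:three}, and by (K1) for $\partial_\mu h$ and $\partial_w\partial_\mu h$,
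\[
|D\zeta|_0\le L\|\zeta\|_{\bL},\qquad|D\zeta|_2\le C\|\zeta\|_{\bL}.
\]
The set $\{\bar\eta_r:r\le T\}$ is compact in $L^2$. So, by (K3), the operator $D:\bL\to\bB$ depends continuously on $\eta\in\bL$ in operator norm. It is therefore the Fr\'echet derivative of $\mathsf a$.

The feedback operator is $M\varphi=D(R^\xi\varphi)$. It depends on $\xi$ only through $\mu$, and by \eqref{eq:RJ},
\begin{equation}\label{eq:M}
|M\varphi|_0\le\tfrac13|\varphi|_0,\qquad|M\varphi|_2\le C|\varphi|_0 .
\end{equation}
We can thus define, for $\varphi\in\bB$,
\[
\Lambda^x\varphi=\pi R^x(I-M)^{-1}\varphi\in\R^m .
\]

\begin{Lemma}\label{le:Lambda}
The function $x\mapsto\Lambda^x\varphi$ is bounded by $C|\varphi|_0$, is $C|\varphi|_1$-Lipschitz, and has a $C|\varphi|_2$-Lipschitz derivative, whenever these norms are finite. For $|\varphi|_1\le1$,
\[
|\Lambda'^{\,x}\varphi-\Lambda^x\varphi|\le C|x|\,|t'-t|^{1/2}+o(1).
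\]
\end{Lemma}

\begin{proof}
Let $\psi=(I-M)^{-1}\varphi=\varphi+M\psi$. By \eqref{eq:M}, $|\psi|_j\le C|\varphi|_j$ for $j=0,1,2$. The first assertion then follows from \eqref{eq:RJ} and Proposition \ref{pr:frozen}. For the second, the resolvent identity gives
\begin{gather*}
\Lambda'^{\,x}\varphi-\Lambda^x\varphi=\pi(R'^{\,x}-R^x)\psi+\Lambda'^{\,x}(M'-M)\psi,\\
(M'-M)\psi=(D'-D)R'^{\,\xi'}\psi+D(R'^{\,\xi'}-R^\xi)\psi .
\end{gather*}
Apply Proposition \ref{pr:frozen}(ii) and \eqref{eq:delta}, at $(x,x)$ and at $(\xi,\xi')$, and use $\|D'-D\|=o(1)$.
\end{proof}

\subsubsection{The variable $v$}
If $v\in\supp\mu$, then $\bar\theta^v_r\in\supp\nu_r$ almost surely. Indeed, the function $v\mapsto\E\operatorname{dist}(\bar\theta^v_r,\supp\nu_r)$ is continuous and its $\mu$-integral vanishes. For such $v$, we may therefore put
\begin{align*}
K^0(v)(r,w)&=\E\bigl[\partial_\mu h(w,\nu_r)(\bar\theta^v_r)\,\bar J^v_r\bigr],\\
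K^1(v)(r,w)&=\E\bigl[\partial_v\partial_\mu h(w,\nu_r)(\bar\theta^v_r)\,(\bar J^v_r\otimes\bar J^v_r)+\partial_\mu h(w,\nu_r)(\bar\theta^v_r)\,\partial_v\bar J^v_r\bigr].
\end{align*}
These are arrays of sizes $d$ and $d\times d$, and statements about them are meant entry by entry.

\begin{Lemma}\label{le:K}
The functions $K^0(v)$ and $K^1(v)$ belong to $\bB$. Moreover:
\begin{itemize}
\item[(i)] $|K^0(v)-K^0(\tilde v)|_1+|K^1(v)-K^1(\tilde v)|_0\le C\rho_\mu(v,\tilde v)^{\alpha+1}|v-\tilde v|$ for $v,\tilde v\in\supp\mu$.
\item[(ii)] For $\chi\in L^2(\Omega_0)$ with $\|\chi\|_2\le1$, the functions $\varphi^i_\chi(r,w)=\E[K^i(\xi)(r,w)\chi]$ belong to $\bB$ and satisfy
\[
|\varphi^0_\chi|_2+|\varphi^1_\chi|_1\le C,\qquad|(\varphi^i_\chi)'-\varphi^i_\chi|_0=o(1).
\]
\item[(iii)] If $\mu$ has full support, then $K^1$ is the derivative of $K^0$ as a $\bB$-valued map.
\end{itemize}
\end{Lemma}

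\begin{proof}
The entries of $K^0$ and $K^1$ are sums of terms
\[
P(v)(r,w)=\E\bigl[k(w,\nu_r)(\bar\theta^v_r)\,Q^v_r\bigr],
\]
where $k$ is an $\alpha$-kernel and $Q^v$ is an entry of $\bar J^v$, $\bar J^v\otimes\bar J^v$ or $\partial_v\bar J^v$. By Proposition \ref{pr:frozen}, for the norm $\|\sup_r|\cdot|\|_2$, the process $Q^v$ is bounded, Lipschitz in $v$, and continuous in $(t,\mu,v)$. (For $\partial_v\bar J^v$, continuity follows by interpolation.) By Lemma \ref{le:kernel}, \eqref{eq:moments} and dominated convergence, $P(v)$ is bounded and continuous in $(r,w)$. For the same reasons we may differentiate $K^0$ in $w$ under the expectation, so $\partial_wK^0$ is also a sum of such terms.

\step{First step.} Write $\kappa=k(w,\nu_r)$ and $\rho=\rho_\mu(v,\tilde v)$. By (K2), \eqref{eq:growth}, \eqref{eq:moments} and H\"older's inequality, at each $(r,w)$,
\begin{align*}
|P(v)-P(\tilde v)|&\le\|\kappa(\bar\theta^v_r)-\kappa(\bar\theta^{\tilde v}_r)\|_2\,\|Q^v_r\|_2+\|\kappa(\bar\theta^{\tilde v}_r)\|_2\,\|Q^v_r-Q^{\tilde v}_r\|_2\\
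&\le C\rho^\alpha|v-\tilde v|+C\rho^{\alpha+1}|v-\tilde v| .
\end{align*}
This proves (i). It is the only place where the exponent increases.

\step{Second step.} We have
\[
\E[P(\xi)(r,w)\chi]=\E\bigl[k\ev{w,\bar\eta_r}\,Q^\xi_r\chi\bigr],\qquad\|Q^\xi_r\chi\|_2\le C\|\chi\|_2,
\]
because $\E_0|Q^\xi_r|^2\le C$. So the bounds in (ii) follow from (K1). If $\chi$ vanishes outside $\{|\xi|\le n\}$ for some $n$, then $\varphi^i_\chi$ is a Bochner integral in $\bB$, by (i). Hence $\varphi^i_\chi\in\bB$ for all $\chi$, by density.

When $(t,\xi)$ is replaced by $(t',\xi')$, the expectation above changes by at most
\[
C\|k\ev{w,\bar\eta'_r}-k\ev{w,\bar\eta_r}\|_2+\|k\ev{w,\bar\eta_r}\,\mathcal E\|_2,\qquad
\mathcal E=\E_0\bigl[\sup\nolimits_r|Q'^{\,\xi'}_r-Q^\xi_r|^2\bigr]^{1/2}.
\]
Let $(t,\xi)$ and $(t',\xi')$ run through sequences with a common limit. Then all the $\bar\eta_r$ and $\bar\eta'_r$ lie in one compact subset of $L^2$. The first term tends to $0$ uniformly in $(r,w)$, by (K3). So does the second, since $\mathcal E$ is bounded and tends to $0$ in probability, while the variables $k\ev{w,\bar\eta_r}$ are uniformly square integrable by Lemma \ref{le:kernel}.

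\step{Third step.} Fix $(r,w)$, and let $\kappa$ be the version of $\partial_\mu h(w,\nu_r)$ from Proposition \ref{pr:crit}. The map $v\mapsto\bar\theta^v_r$ is differentiable in $L^4$, and $\partial\kappa$ is continuous with polynomial growth. By \eqref{eq:moments}, $v\mapsto\kappa(\bar\theta^v_r)$ is thus differentiable in $L^2$, and so is $v\mapsto\bar J^v_r$. The product rule gives $\partial_vK^0=K^1$ at $(r,w)$. Since $K^1$ is continuous with values in $\bB$, this holds in $\bB$.
\end{proof}

\subsection{Derivatives of $U$}

\begin{Proposition}\label{pr:U}
The function $U(t,\cdot,\cdot)$ is $(\alpha+1)$-regular, with a constant and a functional $\Phi$ independent of $t$. The function $U$ and its five derivatives are continuous in $(t,x,\xi)$, with values in $L^2$. For $v\in\supp\mu$,
\begin{equation}\label{eq:rep}
\partial_\mu U(t,x,\mu)(v)=\Lambda^xK^0(v),\qquad\partial_v\partial_\mu U(t,x,\mu)(v)=\Lambda^xK^1(v).
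\end{equation}
\end{Proposition}

\begin{proof}
We apply Proposition \ref{pr:crit}. Since $U(t,x,\mu)=\pi\theta^x$, condition (a) follows from \eqref{eq:lip}, \eqref{eq:lipmkv} and Proposition \ref{pr:frozen}. For (b), define $k^i(t,x,\mu)(v)=\Lambda^xK^i(v)$ for $i=0,1$.

\step{First step: $k^0$ and $k^1$ are $(\alpha+1)$-kernels.}
The map $\Lambda^x$ is linear and bounded on $\bB$. So Lemma \ref{le:K}(i) gives (K2), and Lemma \ref{le:K}(iii) gives $k^1=\partial_vk^0$ when $\mu$ has full support. As $\Lambda^x$ commutes with Bochner integrals,
\begin{equation}\label{eq:dual}
\E\bigl[k^i\ev{t,x,\xi}\,\chi\bigr]=\Lambda^x\varphi^i_\chi
\end{equation}
whenever $\chi$ vanishes outside some $\{|\xi|\le n\}$. The right-hand side is bounded by $C\|\chi\|_2$. Hence $\|k^i\ev{t,x,\xi}\|_2\le C$, and \eqref{eq:dual} extends to all $\chi\in L^2(\Omega_0)$. Taking suprema over $\|\chi\|_2\le1$, Lemmas \ref{le:Lambda} and \ref{le:K}(ii) give (K1) and
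\begin{equation}\label{eq:cont}
\|k^i\ev{t',x,\xi'}-k^i\ev{t,x,\xi}\|_2\le C|x|\,|t'-t|^{1/2}+o(1).
\end{equation}
By \eqref{eq:delta}, $U$ itself satisfies the same bound. It yields two continuity properties. For bounded $x$, it gives continuity in $(t,\xi)$, locally uniformly in $x$. For $t'=t$, it gives continuity in $\xi$, uniformly in $x$ and, as $[0,T]$ is compact, in $t$. In particular (K3) holds.

\step{Second step: the mixed derivative.}
By \eqref{eq:dual}, Lemma \ref{le:Lambda} and the bound on $|\varphi^0_\chi|_2$, the second differences of $x\mapsto k^0(t,x,\mu)\in L^2(\mu)$ are at most $C|e|^2$. So this map has a derivative $k^x$, which satisfies (K1). By interpolation, both continuity properties pass from $k^0$ to $k^x$, and from $U$ to $\partial_xU$ and $\partial^2_{xx}U$.

By Lemma \ref{le:Lambda} and the bound on $|K^0(v)-K^0(\tilde v)|_1$, the difference quotients of $k^0$ in $x$ satisfy (K2) with exponent $\alpha+1$, uniformly. A subsequence of them converges $\mu$-almost everywhere to $k^x$. So $k^x$ has a version that satisfies (K2) on $\supp\mu$, and it is an $(\alpha+1)$-kernel.

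\step{Third step: $k^0$ is the gradient.}
Take $t'=t$ and $\xi'=\xi+\lambda\chi$, where $\chi$ is a bounded random vector and $\lambda\to0$. By \eqref{eq:lipmkv}, $a'-a$ and $\eta'-\eta$ are $O(\lambda)$. Proposition \ref{pr:frozen}(i), applied at each point of $\Omega_0$, gives
\[
\eta'-\eta=\lambda J^\xi\chi+R^\xi(a'-a)+o(\lambda)\qquad\text{in }\bL .
\]
Now $a'-a=D(\eta'-\eta)+o(\lambda)$ in $\bB$, and $D(J^\xi\chi)=\E[K^0(\xi)\chi]=\varphi^0_\chi$. Therefore
\[
(I-M)(a'-a)=\lambda\varphi^0_\chi+o(\lambda).
\]
Using Proposition \ref{pr:frozen}(i) once more, and then \eqref{eq:dual}, we obtain
\[
U(t,x,[\xi'])-U(t,x,[\xi])=\pi R^x(a'-a)+o(\lambda)=\lambda\,\E\bigl[k^0\ev{t,x,\xi}\chi\bigr]+o(\lambda).
\]
Hence $U(t,x,[\xi+\chi])-U(t,x,[\xi])=\int_0^1\E[k^0\ev{t,x,\xi+\lambda\chi}\chi]\ud\lambda$ for bounded $\chi$, and for all $\chi\in L^2$ by density. By \eqref{eq:cont}, the lift is Fr\'echet differentiable with gradient $k^0\ev{t,x,\xi}$.

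Proposition \ref{pr:crit} now applies. Since continuity in $\xi$ is uniform in $t$, we may include a supremum over $t$ in \eqref{eq:defPhi}.
\end{proof}

\subsection{The master equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:U}, $\cG U$ is continuous in $(t,x,\mu)$. Indeed, its integral term is a sum of scalar products of variables that are continuous in $L^2$. It remains to prove that
\begin{equation}\label{eq:integral}
U(t,x,\mu)=g(x,\mu)+\int_t^T\cG U(r,x,\mu)\ud r .
\end{equation}
By continuity, we may assume that $\mu=[\xi]$ with $\xi$ bounded. Let $\theta=\theta^{t,x,\mu}$ and $\mu_s=[X^{t,\xi}_s]$. By \eqref{eq:flow} and the backward equation, for $s>t$,
\begin{align*}
U(t,x,\mu)-U(s,x,\mu)={}&\E\int_t^sf(\theta_r,\nu_r)\ud r+\E\bigl[U(s,X_s,\mu_s)-U(s,x,\mu_s)\bigr]\\
&+\bigl[U(s,x,\mu_s)-U(s,x,\mu)\bigr].
\end{align*}
Expand the second term by It\^o's formula for $U(s,\cdot,\mu_s)$. Expand the third by Proposition \ref{pr:chain} for $U(s,x,\cdot)$, which applies by \eqref{eq:moments}. The right-hand side becomes an integral over $r\in[t,s]$. By \eqref{eq:flow}, \eqref{eq:Z} and Proposition \ref{pr:U}, the integrand tends to $\cG U(t,x,\mu)$ as $r,s\downarrow t$. So the continuous function $U(\cdot,x,\mu)$ has the continuous right derivative $-\cG U(\cdot,x,\mu)$. This proves \eqref{eq:integral}.
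\end{proof}

\begin{Remark}
For $\alpha=0$, the exponent $\alpha+1$ cannot be lowered. Take $d=m=1$, $\sigma=f=0$, $b=\sin x$ and $g=(1+\|\mu\|_2^2)^{1/2}$; these coefficients are $0$-regular. Let $\phi$ be the flow of $\dot x=\sin x$ at time $T-t>0$, and let $\mu$ be Gaussian. Then
\[
\partial_v\partial_\mu U(t,x,\mu)(v)=\bigl(\phi'(v)^2+\phi(v)\phi''(v)\bigr)/U(t,x,\mu).
\]
The function $\phi(v)-v$ is periodic and not constant, so this expression grows linearly along a sequence. Thus $\partial_\mu U$ violates (K2), and $U\notin\cD_\beta$, for every $\beta<1$.
\end{Remark}

\section{Arbitrary time horizons -- proofs of Theorems \ref{th:unique} and \ref{th:long}}\label{se:long}

Both proofs follow the strategy of \cite{CCD}, with two simplifications. For uniqueness, we expand a solution along the characteristics of Subsection \ref{ss:lip}, which avoids Schauder's theorem. For continuation, we use differences instead of derivatives.

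\begin{proof}[Proof of Theorem \ref{th:unique}]
Enlarge $L$ so that both solutions are $L$-Lipschitz in $(x,\mu)$ at all times. By backward induction over intervals of length $c(L)$, it suffices to show that, for $T\le c(L)$, any solution $V$ equals the decoupling field $U$.

Let $\xi$ be bounded and $\theta=\theta^{t,\xi}$, and let $b_r,\sigma_r$ be the coefficients along $\theta$. Put $\phi(s,x)=V(s,x,[X_s])$. We apply Proposition \ref{pr:chain} on the intervals of a partition, with the time argument of $V$ fixed, and let the mesh tend to $0$. This shows that $\phi(\cdot,x)$ is a primitive of
\[
r\mapsto\partial_tV(r,x,[X_r])+\E\Bigl[\partial_\mu V\ev{r,x,X_r}\,b_r+\tfrac12\Tr\bigl(\partial_v\partial_\mu V\ev{r,x,X_r}\,\sigma_r\sigma_r^\dagger\bigr)\Bigr].
\]
This function is locally bounded, and continuous in $x$ uniformly in $r$. So It\^o's formula applies to $\tilde Y_s=\phi(s,X_s)$, with martingale integrand $\tilde Z_s=\partial_x\phi(s,X_s)\sigma_s$.

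We eliminate $\partial_tV$ by means of \eqref{eq:master}. The drift of $\tilde Y-Y$ is then made of the differences between $(b,\sigma\sigma^\dagger,f)$ along $\theta$ and $(b^V,\sigma^V\sigma^{V\dagger},f^V)(X_s)$. They are either multiplied by bounded factors or integrated against factors bounded in $L^2$. By (H0), this drift is at most $C(e_s+\|e_s\|_2)$, where $e_s=|\tilde Y_s-Y_s|+|\tilde Z_s-Z_s|$. Since $\tilde Y_T=Y_T$, It\^o's formula for the square and Young's inequality give
\[
\|\tilde Y_s-Y_s\|_2^2+\tfrac12\int_s^T\|\tilde Z_r-Z_r\|_2^2\ud r\le C\int_s^T\|\tilde Y_r-Y_r\|_2^2\ud r .
\]
So $\tilde Y_t=Y_t$. This means that $V(t,x,\mu)=U(t,x,\mu)$ whenever $\mu$ has compact support and $x\in\supp\mu$. Such pairs are dense, as one sees by adding a small atom at $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:long}]
We may assume that $L\ge\ell$. Suppose that $U$ has been built on $[S,T]$ by finitely many applications of Theorem \ref{th:main}, each using the previous initial value as terminal condition. Concatenating the local solutions gives, for $t\ge S$, processes $\theta^{t,\xi}$ and $\theta^{t,x,\mu}$ along which $Y_s=U(s,X_s,[X^{t,\xi}_s])$. By \eqref{eq:apriori}, the map $\xi\mapsto U(t,\xi,[\xi])$ is $L$-Lipschitz on $L^2$. By Lemma \ref{le:swap}, $U(t,\cdot,\mu)$ is $L$-Lipschitz when $\mu$ has full support, hence for all $\mu$.

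Let $\lambda(t)$ be the Lipschitz constant of $U(t,\cdot,\cdot)$ in $\mu$. Let $S\le t\le s\le T$ with $s-t\le c(L)$, and consider both systems on $[t,s]$, with terminal condition $U(s,\cdot,\cdot)$. For the difference $\Delta\theta=\theta^{t,\xi'}-\theta^{t,\xi}$ we have $\|\Delta Y_s\|_2\le L\|\Delta X_s\|_2$. So \eqref{eq:basic}, applied on $\Omega\times[t,s]$, gives
\[
\NS{2}{\Delta\theta}\le\|\xi'-\xi\|_2+7C_0L\gamma\NS{2}{\Delta\theta},
\qquad\text{hence}\qquad\NS{2}{\Delta\theta}\le2\|\xi'-\xi\|_2 .
\]
The two frozen coefficients thus differ by at most $2(L+\lambda(s))\|\xi'-\xi\|_2$ in $\bB$. They are $L$-Lipschitz in $w$, which is all that \eqref{eq:lip} requires. Therefore $\lambda(t)\le C(1+\lambda(s))$ with $C=C(L)$. Iterating at most $T/c(L)+1$ times bounds $\lambda$ on $[S,T]$ in terms of $L$ and $T$ alone.

The time $c$ in Theorem \ref{th:main} depends only on the Lipschitz constant. So $U$ extends to the left of $S$ by a length independent of $S$, and time $0$ is reached in finitely many steps. The exponent increases by one at each step, and $\partial_tU=-\cG U$ is continuous across the junctions. Hence $U\in\bigcup_\beta\cD_\beta$.
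\end{proof}

\end{document}
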